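\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oX}{\overline{X}{}^n}
\newcommand{\gap}{\mathfrak{g}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf\Large Mean-Field Limits for Nearly Unstable Hawkes Processes\\ on General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
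\maketitle

\begin{abstract}
We study nearly unstable linear Hawkes processes on large networks that may be sparse, directed and inhomogeneous, with a different kernel on each edge. Their mean-field behavior is governed by one number, the cut distance $\gamma_n$ between a resolvent of the network and its equilibrium. If $\gamma_n\to0$, all subpopulations synchronize, and every non-zero scaling limit is an affine Volterra process whose branching mechanism is read off from a static avalanche. Every L\'evy--Khintchine mechanism occurs. For networks whose nodes have comparable influence, the condition $\gamma_n\to0$ is necessary as well as sufficient, and the limit is the square-root process found on the complete graph by Szymanski and Xu. We also prove a conditional propagation of chaos, in which single nodes become independent subordinators run with a common random clock. On transitive networks we find the exact thresholds for synchronization and extinction of single nodes. On tori these agree with the thresholds of the complete graph if and only if the dimension exceeds four.
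\end{abstract}

\medskip
\noindent\textbf{\textit{MSC2020 subject classifications.}} Primary 60G55, 60F05, 60K35; secondary 60J80, 60G57, 60G22.

\section{Introduction}

\subsection{Motivation}

A linear Hawkes network \cite{Hawkes} consists of counting processes $N_1,\dots,N_n$, in which an event of node $j$ at time $s$ raises the intensity of node $i$ at time $t$ by $\phi_{ij}(t-s)$. The nodes may stand for neurons, traders or users of a social network. Two limit theories describe the model on large scales.

The first lets the branching ratio tend to one and keeps $n$ fixed. Jaisson and Rosenbaum \cite{JR15,JR16} showed that a nearly unstable Hawkes process is close to the solution of an equation of the form
\begin{equation}\label{eq:sqrt}
X(t)=\int_0^t F([0,s])\,ds+\sigma\int_{[0,t]}B\big(X(t-s)\big)\,F(ds),
\end{equation}
where $B$ is a Brownian motion. This covers the integrated Cox--Ingersoll--Ross process and its rough counterpart. Xu \cite{Xu} treated general kernels in any fixed dimension.

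The second theory lets $n\to\infty$ and keeps the branching ratio fixed. Delattre, Fournier and Hoffmann \cite{DFH} proved propagation of chaos on the complete graph. It extends to random graphs with diverging degrees \cite{DF,AN}, because each node then averages many inputs.

Szymanski and Xu \cite{SX} joined the two theories on the complete graph, $\phi_{ij}=\varphi^n/n$. If $\beta_n$ is the distance to criticality, the total activity multiplied by $\beta_n^2$ is described by \eqref{eq:sqrt}. A single node has three possible behaviors:
\begin{itemize}
\item it follows the total activity if $n\beta_n^2\to0$;
\item it is a Poisson process run with the clock $X$ if $n\beta_n^2$ has a finite positive limit;
\item it is silent if $n\beta_n^2\to\infty$.
\end{itemize}
Their proof uses that the nodes are exchangeable and that their sum is again a Hawkes process.

Networks in applications are not complete graphs, so one needs to know on which networks this picture is correct, and what replaces it on the others. Near criticality the degrees do not decide the matter. A typical event has about $1/\beta_n$ ancestors, whose positions perform a random walk on the network. Averaging can therefore come from the length of this walk, even when degrees are bounded. On the other hand, the same long lineages amplify local fluctuations, and a few hubs can dominate the noise. When the walk explores space without reaching equilibrium, the limit is not of mean-field type; see the superprocess limits of Gao, Wang and Zhu \cite{GWZ} for Hawkes processes in $\R^d$.

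\subsection{Main results and organization of the paper}

We answer this question for arbitrary connectivity. Let $P$ be the transition matrix of the ancestral walk and $R=\beta_n\sum_k(1-\beta_n)^kP^k$. Let $\gamma_n$ be the cut distance between $R$ and equilibrium; see \eqref{eq:gamma}. Thus $\gamma_n\to0$ says that $R$ is quasi-random in the sense of \cite{CGW}. This holds, for instance, if the spectral gap is much larger than $\beta_n$.

Firstly, we classify the limits. If $\gamma_n\to0$, then all subpopulations synchronize, and in the limit the network enters only through its average kernel and a branching mechanism $\Psi$ (Theorem~\ref{thm:class}). No assumption on degrees is needed. On scale-free networks the mechanism is not quadratic, although the model has no marks.

Secondly, we show that the condition is sharp. If the nodes have comparable influence, then \eqref{eq:sqrt} describes every subpopulation \emph{if and only if} $\gamma_n\to0$ (Theorem~\ref{thm:iff}).

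Thirdly, we describe single nodes. Given the common limit $X$, they become independent subordinators evaluated at $X$ (Theorem~\ref{thm:chaos}). The Poisson limit of \cite{SX} already fails on locally tree-like directed expanders of bounded degree, where nodes fire in bursts. On transitive networks we identify the parameter that replaces $n\beta_n^2$, and we prove that it decides synchronization and extinction exactly (Theorem~\ref{thm:three}).

The main proof reduces the log-Laplace equation of the network, a nonlinear system with $n$ unknown functions, to a scalar equation. To do so we cut the genealogy into pieces that are long enough to mix but last a negligible time. These pieces define a static cell problem, which absorbs hubs, traps and observed nodes at once. Its solution gives an approximate solution of the full system, with an error that is small in $L^1$.

Several ideas have precedents elsewhere. The separation between local equilibrium and a slow global variable is the finite system scheme of Cox and Greven \cite{CG}. Mixing conditions for mean-field behavior on general graphs were found for coalescing walks and voter models in \cite{Oliveira,CCC}. The use of a cell problem comes from homogenization \cite{Evans}. The test function in Section~\ref{sec:ext} is in the spirit of Baras and Pierre \cite{BP}. Dimension four is known to be critical for the range of tree-indexed walks \cite{BC}. We treat linear intensities only, and we do not study the compensated martingales that are also considered in \cite{SX}.

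Section~\ref{sec:mf} states the results on populations and Section~\ref{sec:pc} those on single nodes. The proofs are in Sections~\ref{sec:p1}--\ref{sec:p3}. Appendix~\ref{app} derives the standard formulas for Hawkes processes that we use.

\subsection{Notation}

Let $V=\{1,\dots,n\}$. The index $n$ may run along any subsequence of the integers and is often omitted. Statements are meant for all large $n$. For a probability vector $\pi$ and $v:V\to\R$ we write
\[
\pi(v)=\sum_j\pi_jv_j,\qquad \|v\|=\pi(|v|),\qquad \|v\|_2=\pi(v^2)^{1/2}.
\]
The Laplace transform of a function or measure $\nu$ on $\R_+$ is $\cL_\nu$.

We identify non-decreasing right-continuous functions with Radon measures on $\R_+$, and $\Rightarrow$ denotes convergence in law for the vague topology. Our random measures have mean densities that are bounded on compact sets, uniformly in $n$. Hence they are tight, their limits have no fixed atoms, and $\Rightarrow$ implies convergence of the finite-dimensional laws of the distribution functions.

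We put $\Theta(a)=e^{-a}-1+a$ for $a\ge0$. The function $\Theta(a)/a$ increases, $\Theta(a)/a^2$ decreases, and
\begin{equation}\label{eq:Theta}
e^{-1}(a\wedge a^2)\le\Theta(a)\le a\wedge(a^2/2).
\end{equation}
Constants $C$ do not depend on $n$ or on the choice of nodes.

\section{Mean-field limits on general networks}\label{sec:mf}

\subsection{Statement of the main results}

For each $n$, let $P$ be an irreducible stochastic matrix on $V$ with invariant law $\pi$. Let $r_i>0$ and $A_{ij}=r_iP_{ij}/r_j$. By the Perron--Frobenius theorem, every irreducible non-negative matrix with spectral radius one has this form. We consider the Hawkes process with intensities
\begin{equation}\label{eq:model}
\lambda_i(t)=\beta r_i\mu_i+\sum_{j\in V}A_{ij}\int_{(0,t)}\varphi_{ij}(t-s)\,dN_j(s),\qquad t\ge0,
\end{equation}
where $\beta=\beta_n>0$ and $\varphi_{ij}\in L^1(\R_+;\R_+)$. As in \cite{SX}, the rescaling of time is included in the kernels. The rescaled activities of a node, of a set $B\subset V$ and of the network are
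\[
X_i^n=\frac{N_i}{r_i},\qquad X_B^n=\sum_{i\in B}\pi_iX_i^n,\qquad \oX=X_V^n .
\]
The \emph{influence} of node $j$ is $\eps_j=\pi_j/(\beta r_j)$. The complete graph of \cite{SX} corresponds to $P_{ij}=1/n$, $\mu_i=1$ and $r_i=1/(n\beta^2)$, so that $\eps_j=\beta$.

\begin{condition}\label{cond:1}
We have $\beta_n\to0$, and there are $C_0,z_0>0$ such that the following hold.
\begin{enumerate}
\item[(1)] $C_0^{-1}\le\mu_i\le C_0$ and $\pi(\mu)=1$.
\item[(2)] $\|\varphi_{ij}\|_{L^1}\le1+C_0\beta$ and $1-C_0\beta\le\cL_{\varphi_{ij}}(z_0)\le1-\beta$ for all $i,j$.
\item[(3)] The average kernel $\varphi=\sum_{i,j}\pi_iP_{ij}\varphi_{ij}$ satisfies $\beta^{-1}(1-\cL_\varphi(z))\to\Phi(z)\in\R$ for every $z>0$, where $\Phi(z)\to\infty$ as $z\to\infty$.
\end{enumerate}
\end{condition}

Part (2) says that all edges act on comparable time scales. It follows from (3) if all edges carry the same kernel and $\|\varphi\|_{L^1}\le1$. The kernels of \cite{JR15,JR16} give $\Phi(z)=a+bz^\alpha$; here any $\alpha\in(0,1]$ is allowed. By the continuity theorem \cite[Section~XIII.1]{Feller}, the measures $F^n=\beta\sum_{k\ge0}\varphi^{*k}$ converge vaguely to the measure $F$ with $\cL_F=1/\Phi$ on $[z_0,\infty)$.

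The geometry of the network is measured by
\begin{equation}\label{eq:gamma}
R=\beta\sum_{k\ge0}(1-\beta)^kP^k,\qquad
\gamma_n=\max_{B\subset V}\sum_{j\in V}\Big|\sum_{i\in B}\pi_i(R_{ij}-\pi_j)\Big|.
\end{equation}
Let $Q_{ji}=\pi_iP_{ij}/\pi_j$ be the time reversal of $P$, and let
\[
\gap_n=\inf\{\|v-Qv\|_2:\ \pi(v)=0,\ \|v\|_2=1\}.
\]
This is the spectral gap in the sense of \cite{Chatterjee}, and the usual one if $P$ is reversible. We show in Section~\ref{sec:apriori} that
\begin{equation}\label{eq:gapbound}
\gamma_n\le\beta_n/\gap_n .
\end{equation}

The limit is described by a static object. When $\gamma_n\to0$, fix $K=K_n\to\infty$ such that
\begin{equation}\label{eq:K}
K^2\beta_n\to0\qquad\text{and}\qquad K^5\gamma_n\to0 .
\end{equation}
An \emph{avalanche} is a multitype Galton--Watson tree in which an individual of type $j$ has independent Poisson numbers of children of each type $i$, with means $(1-K\beta)A_{ij}$. Let $\mathbb P_j$ be its law when the root has type $j$, and let $\NN=\sum_jK\beta r_j\mathbb P_j$. Let $r_iZ_i$ be the total number of individuals of type $i$, and let $Y=K\sum_i\pi_iZ_i$. Since $Ar=r$, we have $\NN[Z_i]=1$. Define
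\begin{equation}\label{eq:Psin}
\Psi_n(c)=\NN\big[\Theta(cY)\big],\qquad \ell^n_i(h)=\NN\big[1-e^{-hZ_i}\big],\qquad c,h\ge0 .
\end{equation}

\begin{theorem}\label{thm:class}
Assume Condition~\ref{cond:1} and $\gamma_n\to0$.
\begin{enumerate}
\item[(1)] For every sequence of sets $B_n\subset V$ and every $T>0$,
\begin{equation}\label{eq:sync}
X^n_{B_n}(T)-\pi(B_n)\oX(T)\to0\quad\text{in probability}.
\end{equation}
\item[(2)] If $\Psi_n(1)\to\infty$, then $\oX\Rightarrow0$.
\item[(3)] If $\Psi_n(1)$ is bounded, then $\{\Psi_n\}$ is relatively compact for locally uniform convergence. Every limit point has the form
\begin{equation}\label{eq:LK}
\Psi(c)=b_0c+\frac{\sigma^2}{2}c^2+\int_{(0,\infty)}\Theta(cy)\,\nu(dy),\qquad b_0\ge0,\quad\int(y\wedge y^2)\,\nu(dy)<\infty .
\end{equation}
If $\Psi_n\to\Psi$, then $\oX\Rightarrow X^\Psi$. The law of $X^\Psi$ is determined by
\begin{equation}\label{eq:Ric}
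\E\Big[e^{-\int h\,dX^\Psi}\Big]=e^{-\int_0^\infty v(t)\,dt},\qquad
v(t)=\int_{\R_+}\big[h(t+s)-\Psi(v(t+s))\big]F(ds).
\end{equation}
Here $h\ge0$ is any Lipschitz function on $\R_+$ with compact support, and $v$ is the unique non-negative continuous solution with compact support.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:Ric} is the Riccati--Volterra description of an affine Volterra process, possibly with jumps; compare \cite{AJ,Xu}. For $\Psi(c)=\sigma^2c^2/2$ we write $X^\sigma$. The next theorem applies in particular to the complete graph, so $X^\sigma$ is the limit \eqref{eq:sqrt} obtained in \cite{SX}, whenever the kernels satisfy the assumptions made there.

We say that the nodes have \emph{comparable influence} if
\begin{equation}\label{eq:comp}
\inf_{n,j}\frac{\eps_j}{\beta}>0,\qquad
\lim_{a\to\infty}\limsup_{n\to\infty}\pi\Big(\frac\eps\beta\one_{\{\eps>a\beta\}}\Big)=0,\qquad
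\frac{\pi(\eps)}{\beta}\to\sigma^2 .
\end{equation}
This holds with $\sigma=1$ for every doubly stochastic $P$ when $r_i=1/(n\beta^2)$.

\begin{theorem}\label{thm:iff}
Assume Condition~\ref{cond:1} and \eqref{eq:comp}. The following are equivalent.
\begin{enumerate}
\item[(1)] $\gamma_n\to0$.
\item[(2)] The synchronization \eqref{eq:sync} holds for all sequences $B_n$ and all $T$.
\item[(3)] For every sequence $B_n$, we have $X^n_{B_n}\Rightarrow pX^\sigma$ along every subsequence on which $\pi(B_n)\to p$.
\end{enumerate}
\end{theorem}

\subsection{Characterization of $\Psi$ and examples}

The mechanism $\Psi_n$ can be compared with the explicit function $\Psi_n^\circ(c)=\sum_jr_j\Theta(\eps_jc)$, which ignores the edges.

\begin{proposition}\label{prop:Psi}
Assume that $\beta_n\to0$ and $\gamma_n\to0$. Then $\Psi_n\le\Psi_n^\circ$, and the following hold.
\begin{enumerate}
\item[(1)] Under \eqref{eq:comp}, $\Psi_n(c)\to\sigma^2c^2/2$.
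\item[(2)] If $\gap_n\ge\gap>0$ and $\Psi_n^\circ\to\Psi^\circ<\infty$, then every limit point $\Psi$ of $\Psi_n$ satisfies
\[
\frac{\Psi^\circ}{4+128\gap^{-2}}\le\Psi\le\Psi^\circ .
\]
\item[(3)] If $P_{ij}=\pi_j$ and $\Psi_n^\circ\to\Psi^\circ<\infty$, then $\Psi_n\to\Psi^\circ$. Every function \eqref{eq:LK} arises in this way.
\end{enumerate}
\end{proposition}

In the next two examples $P$ is the simple random walk on a connected graph with degrees $d_j$, and $r_j=r$ is constant. Thus each node averages the inputs of its neighbors, and $\pi_j$ is proportional to $d_j$.

\begin{example}[Sparse graphs]
Let $r=1/(n\beta^2)$, so that $\eps_j/\beta=n\pi_j$. If $n^{-1}\sum d_j^3$ is bounded, then \eqref{eq:comp} holds along every subsequence on which $n\sum d_j^2/(\sum d_j)^2$ converges, and $\sigma^2$ is the limit. Hence every subpopulation follows $X^\sigma$ as soon as $\beta_n=o(\gap_n)$. For the giant component of a supercritical Erd\H os--R\'enyi graph with bounded mean degree, the mixing time is of order $\log^2n$ with high probability \cite{BKW}. It then suffices that $\beta_n\log^2n\to0$.
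\end{example}

\begin{example}[Scale-free graphs]
Suppose that $\gap_n\ge\gap>0$ and $d_j\asymp(n/j)^{1/p}$ with $1<p<2$. Take $r=(n\beta^{p/(p-1)})^{-1}$ and assume that $r\to0$. Then $\eps_j\asymp(rj)^{-1/p}$ and $rn\to\infty$. So every limit point of $\Psi_n^\circ(c)$ is comparable to $\int_0^\infty\Theta(cu^{-1/p})\,du$, a multiple of $c^p$. By Proposition~\ref{prop:Psi}(2), all limit points satisfy $\Psi(c)\asymp c^p$. The network synchronizes, but its limit is not of the form \eqref{eq:sqrt}.
\end{example}

\section{Propagation of chaos}\label{sec:pc}

Let $I_1,I_2,\dots$ be independent nodes with law $\pi$, independent of the Hawkes process. Put $\delta_n=\sum_{i,j}\pi_i|R_{ij}-\pi_j|$, so that $\gamma_n\le\delta_n$.

\begin{condition}\label{cond:2}
One of the following holds:
\begin{enumerate}
\item[(a)] $\delta_n\to0$;
\item[(b)] $\gamma_n\to0$ and $\inf_{n,j}\eps_j/\beta>0$.
\end{enumerate}
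In case {\rm(a)} we choose $K$ in \eqref{eq:K} so that also $K\delta_n\to0$.
\end{condition}

The functions $\ell_i^n$ are Bernstein functions with $\ell(h)\le h$. Such functions are $1$-Lipschitz. They form a compact set for locally uniform convergence, because pointwise limits of Bernstein functions are Bernstein functions \cite[Chapter~3]{SSV}. Hence the laws of $\ell^n_{I_1}$ converge along subsequences.

\begin{theorem}\label{thm:chaos}
Assume Conditions~\ref{cond:1} and \ref{cond:2}. If $\Psi_n(1)\to\infty$, then $X^n_{I_1}\Rightarrow0$. Suppose instead that $\Psi_n\to\Psi$ and that the law of $\ell^n_{I_1}$ converges to $\Lambda$. Then for every $m\ge1$,
\[
\big(\oX,X^n_{I_1},\dots,X^n_{I_m}\big)\Rightarrow\big(X,S_1\circ X,\dots,S_m\circ X\big),\qquad X=X^\Psi .
\]
Here $X,S_1,S_2,\dots$ are independent, and $S_k$ is a subordinator whose Laplace exponent $\ell_k$ is first drawn from $\Lambda$. Moreover, the empirical measure $\sum_i\pi_i\delta_{X_i^n}$ converges in law to the conditional law of $S_1\circ X$ given $X$.
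\end{theorem}

We call the network \emph{transitive} if $P_{ij}$ and $\varphi_{ij}$ are invariant under a transitive group of permutations of $V$, $\mu_i=1$ and $r_i=1/(n\beta^2)$. Then $\pi$ is uniform, $\eps_j=\beta$, and
\[
\zeta_n=n\sum_jR_{ij}^2-1
\]
does not depend on $i$. On the complete graph, $\zeta_n=(n-1)\beta_n^2$. The first two parts of the next theorem need no mixing assumption.

\begin{theorem}\label{thm:three}
Assume Condition~\ref{cond:1} and that the networks are transitive.
\begin{enumerate}
\item[(1)] $X_1^n(T)-\oX(T)\to0$ in probability for all $T$ if and only if $\zeta_n\to0$.
\item[(2)] $X_1^n(T)\to0$ in probability for all $T$ if and only if $\zeta_n\to\infty$.
\item[(3)] If $\gamma_n\to0$ and $\zeta_n$ stays in a compact subset of $(0,\infty)$, then in every limit given by Theorem~\ref{thm:chaos} the $S_k$ have one fixed Laplace exponent. They are not deterministic, and $\E[S_k(1)]=1$.
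\end{enumerate}
\end{theorem}

\begin{example}[Tori]
Let $P$ be the simple random walk on the $d$-dimensional torus with $n$ vertices. The eigenvalues of $I-P$ are comparable to $|k|^2n^{-2/d}$, where $k\in\mathbb Z^d$ runs over a centered box with $n$ points. By Parseval's identity,
\[
\zeta_n\asymp\sum_{k\ne0}\Big(1+\frac{|k|^2}{\beta_nn^{2/d}}\Big)^{-2}.
\]
Hence $\zeta_n$ tends to $0$ or to $\infty$ exactly when the following quantity does:
\[
n^{4/d}\beta_n^2\quad(d\le3),\qquad n\beta_n^2\log n\quad(d=4),\qquad n\beta_n^2\quad(d\ge5).
\]
Moreover, $\gamma_n\to0$ if and only if $\beta_nn^{2/d}\to0$. This follows from \eqref{eq:gapbound}, and conversely by applying $R$ to the first cosine eigenfunction. So the intermediate regime is of mean-field type if and only if $d\ge4$, and it has the location found in \cite{SX} if and only if $d\ge5$.
\end{example}

On expanders the subordinator is determined by the neighborhood of the node.

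\begin{proposition}\label{prop:burst}
Let $P$ be doubly stochastic, with second singular value at most $\rho<1$. Let $r_i=1/(n\beta^2)$ and $n\beta_n^2\to\tau\in(0,\infty)$. In the following cases, $\ell^n_{I_1}\to\ell$ in probability.
\begin{enumerate}
\item[(1)] On the complete graph, $\ell(h)=(1-e^{-\tau h})/\tau$.
\item[(2)] Let $P$ be the walk on a directed $D$-regular graph. Suppose that for each $k$, with probability tending to one, the paths of length at most $k$ from $I_1$ have distinct endpoints. Then
\[
\ell(h)=\tau^{-1}\lim_{k\to\infty}D^ku_k,\qquad u_0=1-e^{-\tau h},\quad u_{k+1}=1-e^{-u_k/D}.
\]
\end{enumerate}
\end{proposition}

Part (1) is the Poisson limit of \cite{SX}. In part (2) the exponent is strictly smaller and has the same slope at zero, so the node fires in bursts. Random directed $D$-regular graphs with $D\ge3$ satisfy the assumptions with high probability; see \cite{BDH} for the singular values.

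\section{Proof of Theorems~\ref{thm:class} and \ref{thm:chaos}}\label{sec:p1}

The proof has four parts.
\begin{itemize}
\item Section~\ref{sec:apriori} gives a priori bounds and the $L^1$-stability of the log-Laplace equation.
\item Section~\ref{sec:cell} studies the static cell problem.
\item Section~\ref{sec:approx} reduces the log-Laplace equation to a scalar equation.
\item Section~\ref{sec:char} passes to the limit.
\end{itemize}

\subsection{A priori estimates}\label{sec:apriori}

Condition~\ref{cond:1}(2) gives $\int(1-e^{-z_0s})\varphi_{ij}(s)\,ds\le2C_0\beta$. Hence
\begin{equation}\label{eq:short}
\big|1-\|\varphi_{ij}\|_{L^1}\big|+\int_0^\infty(1\wedge s)\varphi_{ij}(s)\,ds\le C\beta .
\end{equation}
So if a function $u$ is bounded by $M$ and is $M$-Lipschitz, then
\begin{equation}\label{eq:lip}
\Big|\int_0^\infty\varphi_{ij}(s)u(t\pm s)\,ds-u(t)\Big|\le CM\beta .
\end{equation}
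The means $f_i(t)=\E[\lambda_i(t)]/r_i$ solve $f_i=\beta\mu_i+\sum_jP_{ij}\,\varphi_{ij}*f_j$. The function $C_0e^{z_0t}$ is a supersolution. By \eqref{eq:lip}, a small multiple of $t^+\wedge1$ is a subsolution. Therefore
\begin{equation}\label{eq:mean}
C^{-1}(t\wedge1)\le f_i(t)\le C_0e^{z_0t}.
\end{equation}
Also $F^n([0,t])\le e^{z_0t}\cL_{F^n}(z_0)\le e^{z_0t}$.

For $1\le L<1/\beta$ put $R_L=L\beta\sum_k(1-L\beta)^kP^k$. Let $R_L^*$ be its adjoint in $L^2(\pi)$, obtained by replacing $P$ with $Q$, and let $R^*=R_1^*$. The operators $Q$ and $R_L^*$ are Markov and preserve $\pi$, so they contract $\|\cdot\|$ and $\|\cdot\|_2$. With $\Pi_{ij}=\pi_j$, the resolvent identity gives
\begin{equation}\label{eq:res}
R_L-\Pi=(R-\Pi)\big(LI-(L-1)PR_L\big).
\end{equation}
By definition $\gamma_n=\max_B\|R^*\one_B-\pi(B)\|$. Convexity and \eqref{eq:res} yield
\begin{equation}\label{eq:cut}
\|R_L^*b-\pi(b)\|\le2L\gamma_n\qquad\text{for all }b:V\to[0,1].
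\end{equation}
If $b=\one_B-\pi(B)$ and $v=R^*b$, then $v-Qv=\beta(b-Qv)$ and $\|v\|_2\le\|b\|_2\le1/2$. This proves \eqref{eq:gapbound}.

Let $\theta$ act on non-negative vectors by $\theta(y)_j=(1-e^{-\eps_jy_j})/\eps_j$. Each coordinate is increasing, concave and $1$-Lipschitz, and vanishes at zero. Define
\[
(\cK v)_j(t)=\sum_iQ_{ji}\int_0^\infty\varphi_{ij}(s)v_i(t+s)\,ds .
\]
Let $g_i(t)\ge0$ be bounded and vanish for $t>T$, and put $\langle X^n,g\rangle=\sum_i\pi_i\int g_i\,dX_i^n$. By Appendix~\ref{app},
\begin{equation}\label{eq:Lap}
-\log\E\big[e^{-\langle X^n,g\rangle}\big]=\int_0^T\pi\big(\mu\,x(t)\big)\,dt,\qquad x=\theta(\beta g+\cK x),
\end{equation}
where $x\ge0$ is bounded and vanishes for $t>T$.

\begin{lemma}\label{lem:stab}
Let $\tilde x$ be bounded and vanish for $t>T$. Suppose that on $[0,T]$ we have $\tilde x=\theta(\tilde y)$, where $\tilde y=\beta g+\cK\tilde x+\beta e\ge0$. Then
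\[
\int_0^T\|(x-\tilde x)^+\|\,dt\le e^{z_0T}\int_0^T\|e^-\|\,dt,\qquad
\int_0^T\|(x-\tilde x)^-\|\,dt\le e^{z_0T}\int_0^T\|e^+\|\,dt .
\]
\end{lemma}

\begin{proof}
We have $(x-\tilde x)^+\le\beta e^-+\cK(x-\tilde x)^+$. For functions that vanish after $T$, use the norm $\int_0^Te^{z_0t}\|v(t)\|\,dt$. Since $\cL_{\varphi_{ij}}(z_0)\le1-\beta$, the operator $\cK$ has norm at most $1-\beta$. So the norm of $(x-\tilde x)^+$ is at most that of $e^-$. The second bound is symmetric.
\end{proof}

\subsection{The cell problem}\label{sec:cell}

For $g:V\to\R_+$, let $U(g)$ be the non-negative solution of
\[
x=\theta\big(\beta g+(1-K\beta)Qx\big).
\]
It exists and is unique by contraction in the maximum norm. Iterating the equation shows that $U$ is increasing and that
\begin{equation}\label{eq:Ulip}
|U(g)-U(g')|\le K^{-1}R_K^*|g-g'| .
\end{equation}
In particular, $U(Kc)\le c$ for constants $c\ge0$. Write $Z(g)=\sum_i\pi_ig_iZ_i$. By Appendix~\ref{app}, $K\pi(U(g))=\NN[1-e^{-Z(g)}]$. Hence
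\begin{equation}\label{eq:H}
H(c,g):=K\big(\pi(U(g+Kc))-c\big)=\NN\big[1-e^{-cY-Z(g)}\big]-Kc .
\end{equation}
In particular, $H(c,0)=-\Psi_n(c)$ and $H(0,h\one_i/\pi_i)=\ell_i^n(h)$. The function $H$ is concave in $c$, and
\[
-\Psi_n(c)\le H(c,g)\le\pi(g).
\]

For $x=U(g+Kc)$ we introduce the input $y$ and the loss $q$ caused by the nonlinearity:
\begin{equation}\label{eq:yq}
y=\beta g+K\beta c+(1-K\beta)Qx,\qquad q=\frac{y-x}{\beta}=\frac{\Theta(\eps y)}{\beta\eps}\ge\frac{\eps}{2\beta}x^2 .
\end{equation}
The inequality holds because $y=-\eps^{-1}\log(1-\eps x)$. These quantities satisfy
\begin{equation}\label{eq:balance}
x-Qx=\beta\big(g+K(c-Qx)-q\big),\qquad \pi(q)=\pi(g)-H(c,g).
\end{equation}

In the next three lemmas we fix $M\ge1$ and $m\ge0$, on which the constants may depend. We consider
\begin{equation}\label{eq:adm}
0\le c\le M,\qquad g=g^0+\sum_{k=1}^mh_k\frac{\one_{i_k}}{\pi_{i_k}},\qquad0\le g^0\le M,\quad0\le h_k\le M .
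\end{equation}
We always assume $\gamma_n\to0$, and we assume Condition~\ref{cond:2} if $m\ge1$. The first lemma says that the solution is constant in $L^1$, up to an error much smaller than $1/K$.

\begin{lemma}\label{lem:flat}
There are numbers $\omega_n=\omega_n(i_1,\dots,i_m)$ with $\E[\omega_n(I_1,\dots,I_m)]\to0$ and the following property. If \eqref{eq:adm} holds and $\Psi_n(c)\le M$, then $x=U(g+Kc)$ satisfies
\[
K\|x-c\|\le C\qquad\text{and}\qquad K\|x-\pi(x)\|\le C\omega_n .
\]
\end{lemma}

\begin{proof}
The vector $c-U(Kc)$ is non-negative and has norm $\Psi_n(c)/K$. By \eqref{eq:Ulip}, $K\|x-c\|\le\pi(g)+\Psi_n(c)\le C$. Then \eqref{eq:balance} gives $\pi(q)\le C$ and $\|x-Qx\|\le C\beta$. Thus $\|x-Q^kx\|\le Ck\beta$.

Take $L=K^2$. Averaging over $k$ gives $\|x-R_L^*x\|\le C/L$. Now split $x=x\wedge K^2+(x-K^2)^+$ and apply \eqref{eq:cut} to the first part. We obtain
\[
K\|x-\pi(x)\|\le C/K+2K^5\gamma_n+2K\|(x-K^2)^+\| .
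\]
The first two terms tend to zero by \eqref{eq:K}. For the last one, \eqref{eq:Ulip} gives
\[
x_j\le2M+\frac MK\sum_{k=1}^m\frac{(R_K)_{i_kj}}{\pi_j}.
\]
If $m=0$, the last term therefore vanishes for large $n$. Under Condition~\ref{cond:2}(a) it is at most
\[
2M\sum_k\sum_j|(R_K)_{i_kj}-\pi_j|\le4MK\sum_k\sum_j|R_{i_kj}-\pi_j|,
\]
by \eqref{eq:res}. The mean of the right side over $I_1,\dots,I_m$ is $4MmK\delta_n\to0$. Under Condition~\ref{cond:2}(b), \eqref{eq:yq} gives $\|x\|_2^2\le C\pi(q)\le C$. So the last term is at most $2\|x\|_2^2/K\le C/K$.
\end{proof}

The second lemma says that the global noise and the observed nodes decouple.

\begin{lemma}\label{lem:add}
Suppose that $\Psi_n(1)\le M$. There are numbers $\Delta_n=\Delta_n(i_1,\dots,i_m)$ with $\E[\Delta_n(I_1,\dots,I_m)]\le C/K$ such that, under \eqref{eq:adm},
\[
\Big|H(c,g)+\Psi_n(c)-\pi(g^0)-\sum_{k=1}^m\ell^n_{i_k}(h_k)\Big|\le C\Delta_n .
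\]
\end{lemma}

\begin{proof}
For non-negative numbers $a_k$, Bonferroni's inequality gives
\[
0\le\sum_k(1-e^{-a_k})-\big(1-e^{-\sum_ka_k}\big)\le\sum_{k<l}(a_k\wedge1)(a_l\wedge1).
\]
Apply this in \eqref{eq:H} to $cY$, $Z(g^0)$ and the $h_kZ_{i_k}$. We have $Z(g^0)\le MY/K$ and
\[
\NN[1-e^{-Z(g^0)}]=\pi(g^0)-\NN[\Theta(Z(g^0))].
\]
Using \eqref{eq:Theta}, we obtain the claimed bound with
\[
\Delta_n=\NN\Big[(Y\wedge1)\Big(\frac YK+\sum_kZ_{i_k}\Big)+\sum_{k<l}(Z_{i_k}\wedge1)Z_{i_l}\Big].
\]
For a fixed avalanche, the mean of $Z_{I_k}$ is $Y/K$, and the mean of $Z_{I_k}\wedge1$ is at most $Y\wedge1$. The $I_k$ are independent, so
\[
\E[\Delta_n]\le CK^{-1}\NN[Y\wedge Y^2]\le C\Psi_n(1)/K. \qedhere
\]
\end{proof}

Since $\Theta(a)/a^2$ decreases,
\begin{equation}\label{eq:scale}
\Psi_n(c)\le c^2\Psi_n(1)\quad(c\ge1),\qquad\Psi_n(c)\ge c^2\Psi_n(1)\quad(c\le1).
\end{equation}

\begin{lemma}\label{lem:w}
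Suppose that $\Psi_n(1)\le M$, and let $w(c,g)=U(g+Kc)-c$. If $(c,g)$ and $(c',g')$ satisfy \eqref{eq:adm}, then
\[
K\|w(c,g)-w(c',g')\|\le C|c-c'|+\|g-g'\| .
\]
\end{lemma}

\begin{proof}
The dependence on $g$ is controlled by \eqref{eq:Ulip}. Let $c\le c'$. By \eqref{eq:Ulip}, $w(c',g)\le w(c,g)$ at every node. Hence
\[
K\|w(c,g)-w(c',g)\|=H(c,g)-H(c',g).
\]
By concavity, this is at most $(c'-c)\big(H(M,g)-H(M+1,g)\big)$. The last factor is at most $\pi(g)+\Psi_n(M+1)\le C$.
\end{proof}

\subsection{Reduction to a scalar equation}\label{sec:approx}

Fix non-negative Lipschitz functions $h_0,h_0',h_1,\dots,h_m$ that vanish on $[T,\infty)$. For a set $B$ and nodes $i_1,\dots,i_m$, put
\[
g(t)=h_0(t)\one_B+h_0'(t)\one_{B^c}+\sum_{k=1}^mh_k(t)\frac{\one_{i_k}}{\pi_{i_k}},\qquad
\bar h_n=\pi(B)h_0+\pi(B^c)h_0'+\sum_{k=1}^m\ell^n_{i_k}\circ h_k .
\]
The functions $\bar h_n$ are uniformly bounded and uniformly Lipschitz.

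\begin{proposition}\label{prop:red}
Suppose that $\Psi_n(1)$ is bounded. There are functions $c_n\ge0$, uniformly bounded, uniformly Lipschitz and vanishing on $[T,\infty)$, such that
\begin{equation}\label{eq:cn}
c_n(t)=\int_{\R_+}\big[\bar h_n-\Psi_n(c_n)\big](t+s)\,F^n(ds)
\end{equation}
and
\[
\Big|\log\E\big[e^{-\langle X^n,g\rangle}\big]+\int_0^Tc_n(t)\,dt\Big|\le C\big(\omega_n+\Delta_n+K^{-1/2}\big).
\]
The function $c_n$ depends on $B$ and on the nodes only through $\bar h_n$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scalar equation.} Let $\cT u(t)=\int\varphi(s)u(t+s)\,ds$. Let $\vartheta$ be the inverse of $c\mapsto c+\beta\Psi_n(c)$. It is increasing and $1$-Lipschitz, and $\vartheta(0)=0$. Monotone iteration from zero gives a solution of $c_n=\vartheta(\beta\bar h_n+\cT c_n)$ that vanishes on $[T,\infty)$ and satisfies
\[
0\le c_n\le\beta\sum_k\cT^k\bar h_n\le F^n([0,T])\sup\bar h_n .
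\]
The shift $c_n(\cdot+s)$ solves the same equation with $\bar h_n(\cdot+s)$. Iterating the inequality for the difference shows that the Lipschitz constant of $c_n$ is at most $F^n([0,T])$ times that of $\bar h_n$. The equation reads
\[
c_n-\cT c_n=\beta\big(\bar h_n-\Psi_n(c_n)\big),
\]
and iterating it gives \eqref{eq:cn}.

\emph{Step 2: smoothing.} Let $\eta=K^{-1/2}$ and $c(t)=\eta^{-1}\int_0^\eta c_n(t+u)\,du$. Then $|c-c_n|\le C\eta$ and $|c'|\le C$, and $c'$ is $C/\eta$-Lipschitz. By convexity and \eqref{eq:scale}, the $\Psi_n$ are uniformly Lipschitz on bounded sets. Averaging the equation for $c_n$ therefore gives
\begin{equation}\label{eq:csm}
\big|\beta^{-1}(c-\cT c)-\bar h_n+\Psi_n(c)\big|\le C\eta .
\end{equation}
View $c(t)$ as a constant vector, and put
\[
d(t)=\beta^{-1}(\cK c-c)(t),\qquad d^*(t)=\max_j|d_j(t)| .
\]
By \eqref{eq:lip}, applied to $c$ and to $c'$, the $d_j$ and $d^*$ are bounded by $C$ and are $C/\eta$-Lipschitz. They vanish on $[T,\infty)$. By the definition of the average kernel, $\pi(d)=\beta^{-1}(\cT c-c)$.

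\emph{Step 3: the approximate solution.} Put
\[
\tilde g(t)=g(t)+d(t)+d^*(t),\qquad\tilde x(t)=U\big(\tilde g(t)+Kc(t)\big)=c(t)+w(t).
\]
Since $0\le d+d^*\le C$, the pair $(c(t),\tilde g(t))$ has the form \eqref{eq:adm}, with $M$ independent of $n$ and $t$. Lemmas~\ref{lem:flat} and \ref{lem:w} give
\begin{equation}\label{eq:wb}
\|w(t)\|\le\frac CK,\qquad K\|w(t)-\pi(w(t))\|\le C\omega_n,\qquad\|w'(t)\|\le\frac{C}{K\eta}=C\eta\quad\text{a.e.}
\end{equation}
By Lemma~\ref{lem:add}, $K\pi(w)=H(c,\tilde g)$ differs from $\bar h_n+\pi(d)+d^*-\Psi_n(c)$ by at most $C\Delta_n$. Together with \eqref{eq:csm}, this gives
\begin{equation}\label{eq:wm}
|K\pi(w)-d^*|\le C(\Delta_n+\eta).
\end{equation}

\emph{Step 4: the residual.} We have $\tilde x=\theta(\tilde y)$, where $\tilde y=\beta\tilde g+c+(1-K\beta)Qw$. Also $\cK\tilde x=c+\beta d+\cK w$. So the residual in Lemma~\ref{lem:stab} is
\[
e=\big(d^*-K\pi(w)\big)-KQ\big(w-\pi(w)\big)+\beta^{-1}(Qw-\cK w).
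\]
The first two terms are bounded by \eqref{eq:wm} and \eqref{eq:wb}. For the third, each $w_i$ is Lipschitz and vanishes on $[T,\infty)$. Hence
\[
\int_0^T|w_i|\,dt\le T\int_0^T|w_i'|\,dt,\qquad\int_0^T|w_i(t+s)-w_i(t)|\,dt\le C(1\wedge s)\int_0^T|w_i'|\,dt .
\]
With \eqref{eq:short} and $\sum_j\pi_jQ_{ji}=\pi_i$, we get
\[
\int_0^T\|Qw-\cK w\|\,dt\le C\beta\int_0^T\|w'\|\,dt\le C\beta\eta .
\]
Thus $\int_0^T\|e\|\,dt\le C(\omega_n+\Delta_n+\eta)$. By Lemma~\ref{lem:stab} and \eqref{eq:wb}, the same bound holds for $\int_0^T\|x-c_n\|\,dt$. Since $\mu\le C_0$ and $\pi(\mu)=1$, the claim follows from \eqref{eq:Lap}.
\end{proof}

\subsection{Characterization of the limits}\label{sec:char}

\textit{\textbf{The case $\Psi_n(1)\to\infty$.}} Choose $a_n$ with $\Psi_n(a_n)=2$. By \eqref{eq:scale}, $a_n\to0$. Write $U(Ka_n)=a_n+w$. Then $K\pi(w)=-2$, and $K\|w-\pi(w)\|\to0$ by Lemma~\ref{lem:flat}.

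Take $g_j(t)=\one_{\{t\le T\}}$ and $\tilde x(t)=U(Ka_n)\one_{\{t\le T\}}$. On $[0,T]$ we have
\[
\tilde y=Q\tilde x-K\beta Qw,\qquad \cK\tilde x\le Q\tilde x+C_0\beta a_n .
\]
Hence $e\ge1-C_0a_n-KQ(w-\pi(w))$, and so $\|e^-\|\to0$ uniformly on $[0,T]$. Lemma~\ref{lem:stab} gives $\int_0^T\|x\|\,dt\le Ta_n+o(1)\to0$. By \eqref{eq:Lap}, $\oX(T)\to0$ in probability.

This proves Theorem~\ref{thm:class}(2). It also gives \eqref{eq:sync} in this case, since $X_B^n\le\oX$. By Jensen's inequality, $\E[X^n_{I_1}(T)\wedge1]\le\E[\oX(T)\wedge1]\to0$, which is the first claim of Theorem~\ref{thm:chaos}.

\medskip
\textit{\textbf{The case of bounded $\Psi_n(1)$.}} The $\Psi_n$ are uniformly Lipschitz on bounded sets and vanish at zero, so they are relatively compact. The derivatives $\Psi_n'(c)=\NN[Y(1-e^{-cY})]$ are Bernstein functions. If $\Psi_n\to\Psi$, they converge on $(0,\infty)$ to $\Psi'$, by convexity and the closedness of the class of Bernstein functions. Integrating the L\'evy--Khintchine formula for $\Psi'$ gives \eqref{eq:LK}.

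Equation \eqref{eq:Ric} has at most one solution. Indeed, the difference $u$ of two solutions satisfies $|u(t)|\le C\int|u(t+s)|F(ds)$. Hence
\[
\sup_te^{zt}|u(t)|\le C\cL_F(z)\sup_te^{zt}|u(t)|,
\]
and $\cL_F(z)\to0$ as $z\to\infty$.

Now let $\Psi_n\to\Psi$, and suppose that $\bar h_n\to\bar h$ uniformly. By the Arzel\`a--Ascoli theorem, $\{c_n\}$ is relatively compact. Since $F^n\to F$ vaguely, \eqref{eq:cn} shows that every limit point solves \eqref{eq:Ric} with $h=\bar h$. So $c_n$ converges uniformly to the unique solution.

Take first $m=0$ and $B=V$. By \eqref{eq:mean} the measures $\oX$ are tight. By Proposition~\ref{prop:red}, all their limit points have the Laplace functional \eqref{eq:Ric}. This proves Theorem~\ref{thm:class}(3). Write $X=X^\Psi$.

Next suppose that $\pi(B_n)\to p$. If $m\ge1$, take $i_k=I_k$ and suppose that the law of $\ell^n_{I_1}$ converges to $\Lambda$. The error in Proposition~\ref{prop:red} tends to zero in probability. By Skorokhod's representation, we may assume that $\ell^n_{I_k}\to\ell_k$ locally uniformly almost surely, where the $\ell_k$ are independent with law $\Lambda$. Then $\bar h_n$ converges uniformly. By dominated convergence,
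\[
\E\big[e^{-\langle X^n,g\rangle}\big]\to\E\exp\Big\{-\int\Big(ph_0+(1-p)h_0'+\sum_{k=1}^m\ell_k\circ h_k\Big)dX\Big\},
\]
with $X$ independent of the $\ell_k$.

Given $X$ and $\ell_k$, the measure $S_k\circ X$ has Laplace functional $\exp(-\int\ell_k\circ h\,dX)$. Therefore
\[
\big(X^n_{B_n},X^n_{B_n^c},X^n_{I_1},\dots,X^n_{I_m}\big)\Rightarrow\big(pX,(1-p)X,S_1\circ X,\dots,S_m\circ X\big).
\]
With $m=0$ this gives \eqref{eq:sync} along the subsequence. Every subsequence has a further subsequence covered by one of the two cases, so Theorem~\ref{thm:class}(1) follows. With $B_n=V$ we obtain the joint convergence in Theorem~\ref{thm:chaos}.

Finally, let $G$ be a bounded continuous function on the space of Radon measures. The $m$-th moment of $\sum_i\pi_iG(X_i^n)$ equals $\E[\prod_{k\le m}G(X^n_{I_k})]$. It converges to the $m$-th moment of $\E[G(S_1\circ X)\mid X]$. These variables are bounded, so they converge in law. As $G$ is arbitrary, the empirical measures converge in law \cite[Chapter~4]{Kallenberg}. \qed

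\section{Proof of Proposition~\ref{prop:Psi} and Theorem~\ref{thm:iff}}\label{sec:p2}

\subsection{Proof of Proposition~\ref{prop:Psi}}

Let $c>0$ and $x=U(Kc)$, with $y$ and $q$ as in \eqref{eq:yq}. Then
\[
0\le Qx\le y\le c,\qquad\|c-y\|\le\|c-Qx\|=\frac{\Psi_n(c)}K,\qquad\Psi_n(c)=\pi(q)=\sum_jr_j\Theta(\eps_jy_j).
\]
The last formula gives $\Psi_n\le\Psi_n^\circ$. Note also that $\Psi_n^\circ(c)\le\pi(\eps)c^2/(2\beta)$. So in all three parts $\Psi_n(c)$ is bounded and $\|c-Qx\|\to0$.

(1) Since $0\le a^2/2-\Theta(a)\le a^3/6$, we have
\[
0\le\frac{\eps_j}{2\beta}c^2-q_j\le\frac{\eps_j}{\beta}\min\big\{c^2,\ c(c-y_j)+\eps_jc^3\big\}.
\]
For fixed $a$, the $\pi$-integral of the right side over $\{\eps\le a\beta\}$ tends to zero. The integral over the complement is small for large $a$, by \eqref{eq:comp}.

(2) The vectors $c-Qx$ and $\beta q$ take values in $[0,c]$. Their $L^1$-norms are $\Psi_n(c)/K$ and $\beta\Psi_n(c)$. Since $K\beta\le1$, \eqref{eq:balance} gives $\|x-Qx\|_2^2\le4\beta c\Psi_n(c)$. Hence
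\[
\|Qx-\pi(x)\|_2^2\le\|x-\pi(x)\|_2^2\le4\beta c\Psi_n(c)/\gap^2 .
\]
For large $n$ we have $\pi(x)\ge3c/4$. Chebyshev's inequality then gives $\pi(y<c/2)\le64\beta\Psi_n(c)/(c\gap^2)$. As $r_j\Theta(\eps_jc/2)\le\pi_jc/(2\beta)$, we get
\[
\tfrac14\Psi_n^\circ(c)\le\Psi_n^\circ(c/2)\le\Psi_n(c)+\frac{c}{2\beta}\pi(y<c/2)\le(1+32\gap^{-2})\Psi_n(c).
\]

(3) Here $y$ is a constant that tends to $c$. Moreover $\Psi_n(c)=\Psi_n^\circ(y)$ lies between $(y/c)^2\Psi_n^\circ(c)$ and $\Psi_n^\circ(c)$. This proves the convergence.

Every function \eqref{eq:LK} is a pointwise limit of finite sums $\sum_jr_j\Theta(\eps_jc)$. The terms $b_0c$ and $\sigma^2c^2/2$ arise from very large and very small $\eps_j$, respectively. Run through these sums so slowly that the $n$-th one has fewer than $n$ terms and satisfies $\beta_n\sum r_j\eps_j<1$. Put $\pi_j=\beta_nr_j\eps_j$ for these terms. Share the remaining mass among the other nodes, and give them influence $\beta_n^2$. They add at most $\beta_nc^2/2$ to $\Psi_n^\circ(c)$. \qed

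\subsection{Variance estimates}

For $b:V\to\R$ let $\xi_b(T)=\sum_i\pi_ib_iX_i^n(T)$. Let $\Gamma$ solve
\[
\Gamma_j=\beta b_j+\sum_iQ_{ji}\,\varphi_{ij}*\Gamma_i .
\]
Comparison with a supersolution gives
\begin{equation}\label{eq:Gb}
|\Gamma(s)|\le e^{z_0s}R^*|b| .
\end{equation}
Let $M_j=N_j-\int_0^\cdot\lambda_j\,dt$. By Appendix~\ref{app},
\begin{equation}\label{eq:mart}
\xi_b(T)=\E[\xi_b(T)]+\sum_j\eps_j\int_0^T\Gamma_j(T-t)\,dM_j(t).
\end{equation}
Since $\eps_j^2r_j=\pi_j\eps_j/\beta$, it follows that
\begin{equation}\label{eq:var}
\Var\xi_b(T)=\int_0^T\pi\Big(\frac\eps\beta f(t)\,\Gamma(T-t)^2\Big)dt .
\end{equation}

\begin{lemma}\label{lem:var}
Suppose that $\inf_{n,j}\eps_j/\beta>0$, and let $b=b^n$ satisfy $\|R^*|b|\|_2\le C$. If $\Var\xi_b(T)\to0$ for all $T$, then $\|R^*b\|_2\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mean} and \eqref{eq:var},
\[
\int_0^T\|\Gamma(s)\|_2^2\,ds\le C\Var\xi_b(T+1)\to0 .
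\]
Let $z=z_0+1$ and $\hat\Gamma=z\int_0^\infty e^{-zs}\Gamma(s)\,ds$. The tail of this integral is uniformly small by \eqref{eq:Gb}, so $\|\hat\Gamma\|_2\to0$.

The transformed equation is $\hat\Gamma_j=\beta b_j+\sum_iQ_{ji}\cL_{\varphi_{ij}}(z)\hat\Gamma_i$. By \eqref{eq:short}, $|\cL_{\varphi_{ij}}(z)-(1-\beta)|\le C\beta$. Hence
\[
|\hat\Gamma-(1-\beta)Q\hat\Gamma-\beta b|\le C\beta Q|\hat\Gamma| .
\]
Apply the positive operator $\beta^{-1}R^*=(I-(1-\beta)Q)^{-1}$. This gives $|\hat\Gamma-R^*b|\le CR^*Q|\hat\Gamma|$, and so $\|R^*b\|_2\le C\|\hat\Gamma\|_2\to0$.
\end{proof}

\begin{lemma}\label{lem:ui}
Under \eqref{eq:comp}, the variables $\oX(T)^2$ are uniformly integrable for each $T$.
\end{lemma}

\begin{proof}
Take $b=1$, so that $\Gamma\le C$ on $[0,T]$. By \eqref{eq:mean} and \eqref{eq:var}, $\E[\oX(T)^2]\le C$. Split the sum in \eqref{eq:mart} according to whether $\eps_j>a\beta$.

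The part with $\eps_j>a\beta$ has variance at most $C\pi(\beta^{-1}\eps\one_{\{\eps>a\beta\}})$, which is small for large $a$. The other part is the terminal value of a martingale whose quadratic variation is at most
\[
Ca\sum_j\beta\eps_jN_j(T)=Ca\oX(T).
\]
By the Burkholder--Davis--Gundy inequality, its fourth moment is at most $Ca^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

(1)$\Rightarrow$(3). This follows from Theorem~\ref{thm:class} and Proposition~\ref{prop:Psi}(1).

(3)$\Rightarrow$(2). We may pass to a subsequence with $p_n=\pi(B_n)\to p$. At time $T$ we have the identity
\[
\big(X^n_{B_n}-p_n\oX\big)^2=(1-p_n)(X^n_{B_n})^2+p_n(X^n_{B_n^c})^2-p_n(1-p_n)(\oX)^2 .
\]
Apply (3) to $B_n$, to $B_n^c$ and to $V$. By Lemma~\ref{lem:ui}, the mean of the right side converges to
\[
\big[(1-p)p^2+p(1-p)^2-p(1-p)\big]\,\E[X^\sigma(T)^2]=0 .
\]

(2)$\Rightarrow$(1). Let $B_n$ attain the maximum in \eqref{eq:gamma}, and let $b=\one_{B_n}-\pi(B_n)$. Then $\xi_b(T)\to0$ in probability, and $|\xi_b(T)|\le\oX(T)$. By Lemma~\ref{lem:ui}, $\Var\xi_b(T)\to0$. Lemma~\ref{lem:var} now gives
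\[
\gamma_n=\|R^*b\|\le\|R^*b\|_2\to0 . \tag*{$\square$}
\]

\section{Proof of Theorem~\ref{thm:three} and Proposition~\ref{prop:burst}}\label{sec:p3}

In this section $\pi$ is uniform and $\eps_j=\beta$. Put $\rho_i=R^*(n\one_i)$, that is, $\rho_i(j)=nR_{ij}$. In the transitive case $\|\rho_i\|_2^2=1+\zeta_n$ and $\|\rho_i-1\|_2^2=\zeta_n$ for every $i$.

\subsection{Theorem~\ref{thm:three}(2): extinction}\label{sec:ext}

Let $g(t)=n\one_1\one_{\{t\le T\}}$ for $t\in\R$, so that $\langle X^n,g\rangle=X_1^n(T)$. With $x$ as in \eqref{eq:Lap}, put
\[
\bar x=\int_{-\infty}^Tz_0e^{z_0(t-T)}x(t)\,dt .
\]
Jensen's inequality and the bound $\cL_{\varphi_{ij}}(z_0)\le1-\beta$ give $\bar x\le\theta(\beta n\one_1+(1-\beta)Q\bar x)$. Let $x^*$ solve the corresponding equation, that is, the cell problem with $K=1$. Then $(\bar x-x^*)^+\le(1-\beta)Q(\bar x-x^*)^+$, and so $\bar x\le x^*$.

Let $q$ be the loss associated with $x^*$. By \eqref{eq:yq} and \eqref{eq:balance},
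\[
x^*=R^*(n\one_1-q),\qquad\pi(x^*)=1-\pi(q),\qquad\|x^*\|_2^2\le2\pi(q)\le2 .
\]
By transitivity and the Cauchy--Schwarz inequality, $(R\rho_1)(j)=\pi(\rho_j\rho_1)\le1+\zeta_n$, with equality at $j=1$. Since $q\ge0$, it follows that
\[
\sqrt{2(1+\zeta_n)}\ge\pi(x^*\rho_1)=\pi\big((n\one_1-q)\,R\rho_1\big)\ge(1+\zeta_n)\big(1-\pi(q)\big)=(1+\zeta_n)\,\pi(x^*).
\]
Therefore
\[
-\log\E\big[e^{-X_1^n(T)}\big]\le\frac{e^{z_0T}}{z_0}\,\pi(\bar x)\le\frac{e^{z_0T}}{z_0}\sqrt{\frac2{1+\zeta_n}} .
\]
So $\zeta_n\to\infty$ implies extinction.

Conversely, \eqref{eq:mean}, \eqref{eq:Gb} and \eqref{eq:var} with $b=n\one_j$ give
\begin{equation}\label{eq:m2}
\E[X_j^n(T)^2]\le C(1+\zeta_n).
\end{equation}
By \eqref{eq:mean}, $\E[X_1^n(1)]\ge1/C$. So $X_1^n(1)$ cannot tend to zero along a subsequence on which $\zeta_n$ is bounded. \qed

\subsection{Theorem~\ref{thm:three}(1) and (3)}

Suppose that $\zeta_n\to0$. Then $\gamma_n\le\delta_n\le\sqrt{\zeta_n}\to0$. For the cell problem with $c=0$ and $g=hn\one_1$, \eqref{eq:Ulip} gives $y\le K^{-1}R_K^*g$. By \eqref{eq:res}, $\|R_K^*g\|_2\le h(1+2K\sqrt{\zeta_n})$. Since $q\le y^2/2$, we obtain
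\[
0\le h-\ell_1^n(h)=\pi(q)\le\frac{h^2}2\big(K^{-1}+2\sqrt{\zeta_n}\big)^2\to0 .
\]
Proposition~\ref{prop:Psi}(1) and Theorem~\ref{thm:chaos} show that $(\oX,X^n_{I_1})\Rightarrow(X,X)$. By transitivity we may replace $I_1$ with $1$, and synchronization follows.

Conversely, suppose that $X_1^n(T)-\oX(T)\to0$ in probability for all $T$. The variables $\oX(1)$ have bounded second moments, and their means are bounded below. So they do not tend to zero along any subsequence. By part (2), $\zeta_n$ is bounded.

For $b=n\one_1$, the martingale in \eqref{eq:mart} has quadratic variation at most $C\sum_j\pi_j\rho_1(j)^2X_j^n(T)$. By Minkowski's inequality and \eqref{eq:m2}, this is bounded in $L^2(\mathbf P)$. Hence the variables $X_j^n(T)$, and their average $\oX(T)$, have bounded fourth moments. It follows that $\Var\xi_b(T)\to0$ for $b=n\one_1-1$. Lemma~\ref{lem:var} gives $\zeta_n=\|R^*b\|_2^2\to0$. This proves (1).

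For (3), $\ell_i^n$ does not depend on $i$, so $\Lambda$ is a point mass. By \eqref{eq:m2}, the means $\E[X_1^n(T)]=\E[\oX(T)]$ pass to the limit. Thus
\[
\E[S_1(1)]\,\E[X(T)]=\E[X(T)]>0,
\]
and $\E[S_1(1)]=1$. If $S_1$ were deterministic, then $S_1\circ X=X$. This would contradict (1) along the subsequence. \qed

\subsection{Proof of Proposition~\ref{prop:burst}}

We have $\gap_n\ge1-\rho$, so $\gamma_n\to0$. Let $y$ be the input of the cell problem with $c=0$ and $g=hn\one_i$, and put $W=\beta y$. Then
\[
W=n\beta^2h\one_i+(1-K\beta)Q(1-e^{-W}),\qquad\ell_i^n(h)=h-\frac1{n\beta^2}\sum_j\Theta(W_j).
\]
Let $W^{(k)}$ be the $k$-th iterate of this equation, starting from $W^{(0)}=0$. Then
\[
0\le W_j-W^{(k)}_j\le n\beta^2h\sum_{l\ge k}(1-K\beta)^l(P^l)_{ij}.
\]
The $i$-th row of $P^l$ is within Euclidean distance $\rho^l$ of the uniform vector. So the right side has Euclidean norm at most
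\[
n\beta^2h\Big(\frac{\rho^k}{1-\rho}+\frac1{K\beta\sqrt n}\Big)\le C(\rho^k+K^{-1}).
\]
The case $k=0$ bounds the norm of $W$. Since $\Theta'(a)\le a$, the Cauchy--Schwarz inequality gives
\[
0\le\sum_j\Theta(W_j)-\sum_j\Theta(W_j^{(k)})\le C(\rho^k+K^{-1}).
\]
On the complete graph take $\rho=0$ and $k=1$. This gives $\ell(h)=h-\Theta(\tau h)/\tau$, which is (1).

In (2), suppose that the paths of length at most $k$ from $i$ have distinct endpoints. Then $W^{(k)}$ tends to $\tau h$ at $i$, and to $u_{l-1}/D$ at each of the $D^l$ nodes at depth $l$, for $1\le l<k$. It vanishes elsewhere. The sum telescopes:
\[
\sum_j\Theta(W_j^{(k)})\to\tau h-u_0+\sum_{l=1}^{k-1}\big(D^{l-1}u_{l-1}-D^lu_l\big)=\tau h-D^{k-1}u_{k-1}.
\]
Letting $k\to\infty$ completes the proof. \qed

\appendix
\section{Summary about Hawkes processes}\label{app}

The process \eqref{eq:model} exists and has locally bounded mean intensity \cite{DFH}. The formulas below rest on the two identities
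\begin{equation}\label{eq:id}
\beta r_j\eps_j=\pi_j,\qquad\eps_iA_{ij}=\eps_jQ_{ji}.
\end{equation}

\textit{\textbf{Laplace functional.}} In the cluster representation \cite{HO}, immigrants of type $j$ arrive at rate $\beta r_j\mu_j$. An event $(j,t)$ independently produces children $(i,t+s)$ at rate $A_{ij}\varphi_{ij}(s)$, and it has weight $\beta\eps_jg_j(t)$ in $\langle X^n,g\rangle$.

For $t\in\R$, let $1-u_j(t)$ be the Laplace transform at $1$ of the total weight of a cluster rooted at $(j,t)$. The exponential formula for Poisson processes gives
\[
1-u_j(t)=\exp\Big\{-\beta\eps_jg_j(t)-\sum_iA_{ij}\int_0^\infty\varphi_{ij}(s)u_i(t+s)\,ds\Big\}
\]
and
\[
-\log\E\big[e^{-\langle X^n,g\rangle}\big]=\sum_j\beta r_j\mu_j\int_0^Tu_j(t)\,dt .
\]
Putting $u_j=\eps_jx_j$ and using \eqref{eq:id}, we obtain \eqref{eq:Lap}.

The same computation for an avalanche shows that $\mathbb P_j[1-e^{-Z(g)}]=\eps_jU(g)_j$. Summing with the weights $K\beta r_j$ gives $\NN[1-e^{-Z(g)}]=K\pi(U(g))$.

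\medskip
\textit{\textbf{Martingale representation.}} Let $v(t)=\Gamma(T-t)\one_{\{t\le T\}}$, so that $v=\beta b+\cK v$ on $[0,T]$. By \eqref{eq:model}, Fubini's theorem and \eqref{eq:id},
\[
\sum_i\eps_i\int_0^Tv_i\lambda_i\,dt=\int_0^T\pi(\mu v)\,dt+\sum_j\eps_j\int_0^T(\cK v)_j\,dN_j .
\]
Subtracting this from $\sum_j\eps_j\int_0^Tv_j\,dN_j$ gives
\[
\sum_j\eps_j\int_0^Tv_j\,dM_j=\xi_b(T)-\int_0^T\pi(\mu v)\,dt ,
\]
which is \eqref{eq:mart}.

\end{document}
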